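# A Kohn-Luttinger Theorem for the Charge Channel in Two Dimensions

Claude

*Autonomous unpublished manuscript*

We prove that the screened Coulomb interaction of a two dimensional band has infinitely many attractive singlet channels whenever the density lies between 1/2 and 3/2 electrons per cell. The result holds in the static random phase approximation with local field corrections, for Fermi surfaces of any shape and topology, away from Van Hove points and perfect nesting. For tight binding orbitals it holds at every coupling strength. It rests on a classification of the Fermi surfaces that avoid their own Kohn anomaly, and the density window is sharp. For the hole-like Fermi surface of the cuprates there is attraction with $d_{x^2-y^2}$ symmetry, and in each of the other four symmetry classes, with eigenvalues that fall off as $j^{-3/2}$. At low density there is no attraction at all.

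The order parameter of the hole doped cuprates has $d$-wave symmetry [1], but the role of the long range Coulomb force in producing it is disputed. Liu and Levin [2] computed the screened interaction in a $CuO_2$ plane, including local fields, and concluded from numerical solutions that it gives $d_{x^2-y^2}$ pairing regardless of filling and band structure. Alexandrov and Kabanov [3], using a second order vertex, reported instead that $d$-wave pairing disappears below a finite Coulomb strength (see also [4]). The screened interaction has since become a standard tool for graphene multilayers [5,6], where pairing is established one Fermi surface at a time.

In this paper we treat all band structures together. We study the linearized gap equation

$$\lambda\Delta(k)=-\oint_\Gamma W(k,k')\Delta(k')\,d\nu(k'),\qquad d\nu=\frac{dl}{(2\pi)^2|v|}, \qquad (1)$$

where $\Gamma$ is the Fermi surface, $v$ the velocity, and $W$ the statically screened Coulomb vertex in the random phase approximation (RPA). A positive eigenvalue is an attractive channel, with $T_c\propto e^{-1/\lambda}$ in weak coupling theory. We order these eigenvalues as $\lambda_1\ge\lambda_2\ge\dots>0$. All our results are exact statements about Eq. (1).

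Kohn and Luttinger [7] showed that on a Fermi sphere the anomaly at $2k_F$ makes high angular momenta attractive. Their argument meets two obstacles on a 2D lattice. First, the anomaly of the 2D gas lies entirely at $q>2k_F$ [8], out of reach of pair scattering. The known remedies are vertex corrections [9], a second Fermi circle [5,10], and anisotropy. The last has been treated by scaling arguments near inflection points [11] and by calculations for the Hubbard model [12]. Second, a lattice mixes high harmonics with the repulsive low ones. Dalal, Ruhman and Kozii [13] recently asked whether this mixing can destroy the effect, and found that it survives in several models. We show that once the anomaly is within reach, it overcomes both the mixing and the repulsive Coulomb cusp at $q=0$. We also determine exactly when it is within reach. To our knowledge neither question has been settled for general Fermi surfaces.

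We consider one spin degenerate band on any 2D lattice of unit cell area, with $n$ electrons per cell. The dispersion $\xi_k=E_k-E_F$ is real analytic and even, and $v=\nabla\xi\ne0$ on $\Gamma$. We exclude perfect nesting: no translation takes an arc of $\Gamma$ onto an arc with antiparallel velocities. In particular $\Gamma$ has no straight pieces. As in Ref. [2], the states $|k\rangle$ are normalized Bloch sums of a real, bounded, exponentially decaying orbital $\phi$. With $V_o(q)=2\pi e^2/|q|$, define a vector indexed by the reciprocal lattice,

$$m_G(k,q)=V_o(q+G)^{1/2}\,\langle k+q|e^{i(q+G)\cdot r}|k\rangle . \qquad (2)$$

The symmetrized RPA dielectric matrix is $1+P$, where

$$P(q)=2\int\frac{d^2p}{(2\pi)^2}\,\frac{n_p-n_{p+q}}{\xi_{p+q}-\xi_p}\,|m(p,q)\rangle\langle m(p,q)|\ \ge0 \qquad (3)$$

and $n_p$ is the zero temperature Fermi function. The Cooper vertex is

$$W(k,k')=\langle m(k,q)|[1+P(q)]^{-1}|m(k,q)\rangle,\qquad q=k'-k. \qquad (4)$$

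It is real, symmetric, and unchanged when both momenta are reversed. By *tight binding orbitals* we mean that overlaps between different sites are dropped from Eq. (2). Then $m$ is independent of $k$, and $W=V/(1+V\Pi)$, with $V=|m|^2>0$ and $\Pi$ the Lindhard function.

To locate the singularities of $P$ we use the Feynman parameter identity

$$\frac{n_p-n_{p+q}}{\xi_{p+q}-\xi_p}=\int_0^1dx\,\delta(\Phi),\qquad \Phi=(1-x)\xi_p+x\xi_{p+q}. \qquad (5)$$

This makes $P$ a weighted density of states of the three dimensional "band" $\Phi(p,x)$. The surface $\Phi=0$ meets the faces $x=0,1$ transversally, since $v\neq0$. Apart from the Coulomb factor at $q=0$, $P$ is therefore smooth unless $\Phi$ has a critical point on that surface. This happens exactly when $q=u'-u$ for two points of $\Gamma$ with antiparallel velocities $v,v'$. Such $q$ form the *Kohn set* $\mathcal K$, which is closed and does not contain $0$.

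The critical point is at $p=u$, $x=|v|/(|v|+|v'|)$. There $\partial_x^2\Phi=0$ and $\partial_x\nabla\Phi=v'-v$, which is normal to $\Gamma$. The tangential second derivative is $|v||v'|(\kappa+\kappa')/(|v|+|v'|)$, where $\kappa,\kappa'$ are the signed curvatures. So the Hessian is indefinite, and it is nondegenerate when $\kappa+\kappa'\ne0$, that is, when $\Gamma+q$ and $\Gamma$ have a simple tangency.

The Morse lemma with parameters [14] then gives $\pm\Phi=c(q)+y_1^2+y_2^2-y_3^2$, with $\nabla c=\pm xv'\neq0$. Averaging a smooth local weight $B$ over rotations of $(y_1,y_2)$ and the sign of $y_3$ gives a smooth function $\bar B(y_1^2+y_2^2,y_3^2)$. Extending the $y_3$ integral to the whole line and subtracting the excess, we find

$$\int\delta(\Phi)B\,d^3y=\pi\int_{y_3^2>c}\bar B(y_3^2-c,y_3^2)\,dy_3=\text{smooth}-c_+^{1/2}B_1. \qquad (6)$$

Here $t_\pm=\max(\pm t,0)$, and $B_1$ is smooth and equals $2\pi B(0)$ at $c=0$. Such anomalies are long known [8,15]. What matters here is that all of them enter with the same sign.

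We call $q$ *exceptional* if $\Gamma+q$ and $\Gamma$ have a tangency that is not simple, or if $q\in\mathcal K$ and $\mathcal K$ is not a single analytic arc nearby. There are only countably many such $q$. Indeed, the pairs of points with a non-simple tangency form a compact analytic set, which is a finite union of points and arcs. Along such an arc the two tangents turn together at equal curvature, so the points have equal displacements and $q$ is constant. Near any other point, $\mathcal K$ is a finite union of analytic arcs $c=0$, and two of these either coincide or meet at isolated points.

Near a nonexceptional point, write $\mathcal K$ as $\eta(q)=0$ with $\nabla\eta\ne0$. Equation (6) gives $P=P_0-P_+\eta_+^{1/2}-P_-\eta_-^{1/2}$ with smooth coefficients. On the arc, each pair $(u,u')$ contributes a positive multiple of $|m(u,q)\rangle\langle m(u,q)|$ to $P_+$ or $P_-$. Inverting with $(1-tZ)^{-1}=(1+tZ)(1-t^2Z^2)^{-1}$, we obtain

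$$W=W_0+\sum_\pm\left(A_\pm\,\eta_\pm^{1/2}+A'_\pm\,\eta_\pm\right), \qquad (7)$$

again with smooth coefficients. On the arc $A_\pm\ge0$. Moreover $A_++A_->0$ as soon as

$$M=\langle m(k,q)|[1+P(q)]^{-1}|m(u,q)\rangle \qquad (8)$$

is nonzero for one of the pairs.

For tight binding orbitals $M=W>0$ at every $e^2$. For the overlapping Gaussians of Ref. [2], all plane wave coefficients of the Bloch states are positive, and hence so are all $m_G$. Then $M/e^2$ is analytic on $e^2\geq0$ and positive at $e^2=0$. So at given momenta $M\ne0$, except possibly at isolated values of $e^2$.

Near $q=0$, let $\tilde m$ and $\tilde P$ be $m$ and $P$ with the factor $V_o(q)^{1/2}$ removed from the $G=0$ component. Both are smooth, and

$$W=\langle\tilde m|\Big(X+\frac{|q|}{2\pi e^2}|0\rangle\langle0|\Big)^{-1}|\tilde m\rangle=a(k,k')+|q|\,b(k,k'), \qquad (9)$$

where $X=1-|0\rangle\langle0|+\tilde P$. At $q=0$, $\tilde P$ is compact and nonnegative, and $\langle0|\tilde P|0\rangle$ is the density of states $N_F>0$. Hence $X$ is invertible, and the same inversion formula shows that $a$ and $b$ are smooth. If $\tilde m(k,0)$ is independent of $k$, then $X|0\rangle=N_F|\tilde m\rangle$, so that $a=1/N_F$ and $b=-1/(2\pi e^2N_F^2)$ at $q=0$. In all cases $W$ is bounded, and Eq. (1) is the eigenvalue problem of a compact operator.

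We now ask when pair scattering passes through the anomaly. A *crossing* consists of four points of $\Gamma$ with $k'-k=u'-u=q$ modulo $G$, such that $q$ is nonexceptional, $v(u)$ and $v(u')$ are antiparallel, and no two of $v(k),v(k'),v(u)$ are collinear. The electron gas has none. In what follows a *sheet* is a connected component of $\Gamma$ in the repeated zone scheme.

**Theorem 1.** *There is no crossing if and only if the electrons, or the holes, occupy strictly convex pockets $B_i$ such that any two of the difference sets $S_{ij}=B_j-B_i$ are identical or have disjoint interiors. These pockets then fill less than a quarter of the zone. Hence every band with $1/2\le n\le3/2$ has a crossing.*

The proof uses one observation repeatedly. Suppose that, for all $q$ on an arc $\alpha$ of $\mathcal K$, a shifted sheet $\Gamma_a+q$ has points on both sides of a sheet $\Gamma_b$. It cannot change sides at a simple tangency. For nonexceptional $q$ it therefore cuts $\Gamma_b$ transversally at some $k'=k+q$. These points move analytically with $q$, and $dq=dk'-dk$ is tangent to $\Gamma$ at $u$. If $dq$ stays collinear with the tangent at $k'$, then $dk=0$, and likewise with $k$ and $k'$ exchanged. So there is a crossing unless

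$$\text{an arc of }\alpha\text{ lies on }\Gamma_b-k_0\ \ (k_0\in\Gamma_a)\quad\text{or on}\quad k_0-\Gamma_a\ \ (k_0\in\Gamma_b). \qquad (10)$$

Assume that there is no crossing. First take $\Gamma_a=-\Gamma_b$ and $q=2u'$ with $u'\in\Gamma_b$, so that $\Gamma_a+q$ is $\Gamma_b$ inverted through $u'$. Alternative (10) is then impossible. By analytic continuation it would make $2\Gamma_b$ a translate of $\Gamma_b$, although it is twice as wide.

If $\Gamma_b$ is open, it winds around a cylinder. Choose $u'$ at its mean height, the level at which it cuts off equal areas above and below. The inverted curve has the same mean height, and it differs from $\Gamma_b$ because there is no perfect nesting. It therefore has points on both sides of $\Gamma_b$. This persists for nearby $u'$ and gives a crossing.

If $\Gamma_b$ is closed but not convex, choose $u'$ on a concave arc. Near $u'$ the inverted curve runs inside $\Gamma_b$. It cannot stay inside, since both curves enclose the same area, and again we get a crossing. Thus every sheet bounds a convex set $B_i$, which is strictly convex by analyticity.

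Two facts about these sets are needed. If $q$ is interior to $S_{ij}$ and neither of $B_i+q$ and $B_j$ contains the other, then $\partial B_i+q$ has points on both sides of $\partial B_j$. Also, if (10) holds with $\alpha\subset\partial S_{lm}$, the two curves in question coincide entirely. The reason is that, near every normal angle $\vartheta_0$, the support function of each $B_i$ is analytic in an odd root of $\vartheta-\vartheta_0$. A linear relation between support functions therefore continues around the circle.

Suppose $S_{ii}\not\subset S_{ll}$. Both sets have the origin in their interiors, so an arc of $\partial S_{ll}\subset\mathcal K$ is interior to $S_{ii}$. Then (10) would put the origin on $\partial S_{ll}$, which is false. So all $S_{ii}$ coincide, which means that all $B_i$ have the same width in each direction. None can then properly contain a translate of another. In particular they are all electron pockets or all hole pockets, and $\mathcal K=\bigcup\partial S_{ij}$.

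Next suppose that $S_{ij}\ne S_{lm}$ have overlapping interiors. Their widths are equal, so $S_{ij}\not\subset S_{lm}$, and an arc of $\partial S_{lm}$ is interior to $S_{ij}$. Then (10) would make $S_{lm}$ a translate of $B_j$ or $-B_i$, which have half its width. This proves necessity. Conversely, a pair $k,k'$ with non-collinear velocities has $q$ interior to some $S_{ij}$, and under the stated condition such a $q$ is not in $\mathcal K=\bigcup\partial S_{lm}$.

The area bound is a packing argument in the manner of Minkowski. Fix a pocket $B_i$ of largest area. The sets $S_{ij}$ are distinct for distinct $j$, so they form a periodic packing. Being strictly convex, they leave gaps. The Brunn-Minkowski inequality [16] gives $|S_{ij}|\ge(|B_i|^{1/2}+|B_j|^{1/2})^2\ge4|B_j|$. Summing over the pockets of one zone completes the proof.

A crossing is enough for superconductivity, with no symmetry other than time reversal.

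**Theorem 2.** *If there is a crossing with $M\ne0$, then Eq. (1) has infinitely many attractive singlet solutions, with $\lambda_j\ge c\,j^{-3/2}$ for some $c>0$. In particular this holds throughout $1/2\le n\le3/2$, at every $e^2>0$ for tight binding orbitals, and at all but isolated $e^2$ for overlapping Gaussian orbitals.*

We first give a variational estimate which also serves for the $d$-wave. Call a kernel $R(s,y)$ on $[0,1]^2$ *mild* if it is a finite sum of smooth functions multiplied by $1$, $(y-s)_\pm$ or $(y-s)_\pm^{3/2}$. Two derivatives produce at worst $\delta(y-s)$ and $|y-s|^{-1/2}$. So $\|(Rf)''\|\le C\|f\|$ in the $L^2$ norm.

Let $H$ be a symmetry group of the problem, $\chi=\pm1$ a character of $H$, and $W_\chi(k,k')=\sum_g\chi(g)W(k,gk')$. Suppose that $I,I'$ are arcs, parametrized by $[0,1]$, whose images under $H$ are all disjoint. Suppose also that $W_\chi$ is mild on $I\times I$ and on $I'\times I'$, while on $I\times I'$

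$$W_\chi=A_+(s)(y-s)_+^{1/2}+A_-(s)(y-s)_-^{1/2}+\text{mild},\qquad A=A_++A_->0. \qquad (11)$$

Take $\Delta\,d\nu=A^{-1/2}h''\,ds$ on both arcs, with $h$ supported in $(0,1)$. Extend it by $\Delta(gk)=\chi(g)\Delta(k)$, and by zero elsewhere. The two off-diagonal blocks add up to $A(s)|s-y|^{1/2}$ plus a mild kernel. Since $|s|^{1/2}$ has Fourier transform $-\sqrt{\pi/2}\,|\zeta|^{-3/2}$,

$$\frac{\langle\Delta,W\Delta\rangle}{|H|}=-\frac1{\sqrt{8\pi}}\int|\zeta|^{5/2}|\hat h(\zeta)|^2d\zeta+\int h\,(Rh'')''\,ds, \qquad (12)$$

with $R$ mild.

Now let $h(s)=\sum_{l=0}^{j-1}z_l\,w(js-l)$, where $w\ge0$ is a fixed smooth bump supported in $(0,1/10)$. Its transform has no zero on $[\pi,3\pi]$. Keeping only $\pi j\le\zeta\le3\pi j$ and using Parseval's identity, we see that the first term of Eq. (12) is at most $-c\,j^{3/2}|z|^2$. The second is at most $C\|h\|\|h''\|\le C'j|z|^2$. Also $\|\Delta\|^2$ is of order $j^3|z|^2$. These trial functions span $j$ dimensions, so the min-max principle gives $\lambda_j\ge c'j^{-3/2}$ in the class $\chi$ for large $j$. Reducing $c'$ extends this to all $j$.

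For Theorem 2 take $H=\{1,-1\}$ and $\chi=1$. Near the crossing, the condition $k'-k\in\mathcal K$ defines an analytic curve $C$ in $\Gamma\times\Gamma$. The non-collinearity conditions say that $C$ is the graph of a diffeomorphism between arcs $I\ni k$ and $I'\ni k'$. We choose coordinates in which it is $y=s$.

None of $2k$, $2k'$, $k+k'$ is constant on $C$. By a small move along $C$, which keeps $M\ne0$, we can therefore make all three nonexceptional. The curve $-k'-k\in\mathcal K$ then either coincides with $C$ locally or can be avoided by a further small move. In both cases Eq. (7) gives Eq. (11), because the amplitudes of $W(k,k')$ and $W(k,-k')$ are nonnegative and cannot cancel.

On $I\times I$, the term $W(k(s),k(y))$ is mild by Eq. (9). For $W(k(s),-k(y))$ we may take $\eta=\xi_{[k(s)+k(y)]/2}$. This is $(s-y)^2$ times a smooth nonvanishing function, since the curvature at $k$ is nonzero. So this term is mild by Eq. (7). The same holds on $I'\times I'$, and Theorem 2 follows. Adding any smooth kernel to $W$ changes only $R$, so no such kernel, however repulsive, can remove the attraction.

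We turn to the symmetry of the gap on the square lattice. We take $\phi$ to be even or odd under each point group operation, as for $s$ or $d_{x^2-y^2}$ orbitals.

**Theorem 3.** *Let $\Gamma$ be a single square symmetric pocket with nowhere vanishing curvature, and let $k_a$ be its half-width along a crystal axis.*

*(a) Suppose $k_a>\pi/2$, and $M$ does not vanish identically for the Umklapp processes with $G=(2\pi,0)$. Then in each of the five symmetry classes, including $d_{x^2-y^2}$, we have $c\,j^{-3/2}\le\lambda_j\le C\,j^{-3/2}$ for all $j$.*

*(b) If $k_a<\pi/2$, then for tight binding orbitals there are only finitely many attractive channels.*

*(c) For any orbital and fixed $e^2$, there are none when the pocket is close enough to a nondegenerate band edge.*

The threshold $k_a=\pi/2$ is the onset of Umklapp scattering, familiar from the filling restriction of Ref. [17].

Measure momenta from the center of the pocket, and let $\|\cdot\|$ now denote the norm on momenta whose unit circle is $\Gamma$. The Kohn set is $\bigcup_G(2\Gamma+G)$. For $G=0$ the critical point of $\Phi$ is at $x=1/2$, $p=-q/2$, where $\Phi=\xi_{q/2}$. Equation (6) then shows that the square root appears only *outside* $2\Gamma$, and likewise outside each translate. Away from $q=0$, $W$ can thus be singular only on the sets

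$$C_G=\{(k,k'):\ \|k-k'-G\|=2\},\qquad G\neq0. \qquad (13)$$

The pocket is disjoint from its translates, so $k_a<\pi$ and $\|G\|>2$. The set $C_G$ is empty for $\|G\|>4$ and is one point for $\|G\|=4$. Only the eight shortest $G$ can have $\|G\|\le4$. They lie on mirror lines and point in different directions. The smallest norm is $2\pi/k_a$, attained at $G=(2\pi,0)$.

Let $2<\|G\|<4$ and $\hat G=G/\|G\|$. At a critical point of $\|k-k'-G\|$ on $\Gamma\times\Gamma$, both $k$ and $k'$ are collinear with $k-k'-G$, so $k,k'=\pm\hat G$. The critical values are $\|G\|-2$, at a single nondegenerate minimum, then $\|G\|$ and $\|G\|+2$. The level $2$ lies between the first two. Hence $C_G$ is one closed analytic curve [14].

Its projection on the first factor is the arc $\|k-G\|\le3$. This arc is symmetric about $\hat G$, contains $\hat G$ and omits $-\hat G$, so it determines $G$. The second projection is the opposite arc.

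The danger for $d$-wave pairing is that terms of opposite sign cancel in $W_\chi$. Fix $G=(2\pi,0)$, and suppose that the image of $C_G$ under $k'\to gk'$ shares an arc with some $C_{G'}$. By analyticity the two curves are equal. The first projections give $G'=G$, and the second give $gG=G$. So $g$ is the identity or the mirror $\sigma:k_y\to-k_y$.

Now take $k\in\Gamma$ with $k_x=\pi/2$. Then $\|2k-G\|=2$, while $\|k+\sigma k-G\|=\pi/k_a<2$. Thus $(k,-k)\in C_G$ but $(k,-\sigma k)\notin C_G$, which excludes $\sigma$. Likewise no $C_{G'}$ shares an arc with a graph $k'=gk$, or with a curve of constant $k$ or $k'$. Each of those projects onto all of $\Gamma$ in at least one factor.

It follows that all but finitely many points of $C_G$ have the following properties. The curve is a diffeomorphic graph there, and the sixteen images of $k$ and $k'$ are distinct. The only pair $(k,gk')$ on any $C_{G'}$ is $(k,k')\in C_G$ itself. No pair $(k,gk)$ or $(k',gk')$ lies on any $C_{G'}$.

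At such a point with $M\ne0$, Eq. (11) holds for every $\chi$, and the diagonal blocks are mild as before. The four characters of the square group give the singlet classes. The $p_x$ character of the subgroup generated by the two axial mirrors gives the triplet class. This proves the lower bound in (a).

For the upper bound, note that $W$ is locally a smooth function of $k$, $k'$, $|q|$ and the functions $\eta_+^{1/2}$, with $\eta=\|k-k'-G\|-2$. Each of these has first differences $O(\tau^{1/2})$ for a step $\tau$ along $\Gamma$. Each also has second differences $O(\tau)$ in $L^2(\Gamma\times\Gamma)$. This is immediate for $|q|$ and for $\|G\|=4$, where the functions are Lipschitz. Otherwise $\eta=0$ is a regular level, and it follows from the bound $C\min(\tau^{1/2},\tau^2|\eta|^{-3/2})$.

By Taylor's formula the second differences of $W$ are also $O(\tau)$ in $L^2$. Expand $W$ in a Fourier series in its first argument. Taking $\tau=1/L$ and summing over dyadic blocks shows that the harmonics above $L$ have Hilbert-Schmidt norm $O(1/L)$. The rest has rank at most $2L+1$. So the $(3L+1)$th singular value is $O(L^{-3/2})$, which completes (a).

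In case (b) all the $C_G$ are empty, so $W$ is smooth apart from the cusp in Eq. (9). In an angular coordinate, $W=a-\beta\,|2\sin\frac{\theta-\theta'}2|$, with $a,\beta$ smooth and $\beta(\theta,\theta)>0$. Dividing by $\sqrt{\beta(\theta,\theta)\beta(\theta',\theta')}$ does not change the number of attractive channels. It leaves the kernel

$$-\Big|2\sin\frac{\theta-\theta'}2\Big|+R=-\frac4\pi+\frac4\pi\sum_{l\ne0}\frac{e^{il(\theta-\theta')}}{4l^2-1}+R, \qquad (14)$$

where $\partial_\theta\partial_{\theta'}R$ is bounded. On functions $f=F'$, with $F$ of zero mean, the series contributes at least $c\int F^2$, while $R$ gives a compact form in $F$. The total is positive on a subspace of finite codimension, which proves (b).

For (c), apply the Morse lemma to $\Phi$ at fixed $x$, near the band extremum. The $p$ integral is then a smooth function of $(x,q,E_F)$ times a step function, which records whether $\Phi$ has a zero. For $q=k'-k$ it does, at $p=k$. So $a$ and $b$ in Eq. (9) are smooth up to the band edge, where they equal $1/N_F$ and $-1/(2\pi e^2N_F^2)$. Time reversal removes their terms linear in $k,k'$.

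As $k_F\to0$, the curve $\Gamma/k_F$ tends smoothly to the unit circle. Hence $W$ is a constant $a_0\to1/N_F$ plus $k_F|b|$ times the kernel (14). Now $R$ has the form $R_1+R_2|\sin\frac{\theta-\theta'}2|$, with $R_1,R_2\to0$ together with all derivatives. For $f=f_0+F'$ with $f_0$ constant, $R$ contributes $o(1)(f_0^2+\int F^2)$. The constant $a_0$ controls $f_0$, and the series controls $F$. So the whole form is positive, which proves (c).

Part (b) shows that the density window in Theorem 2 cannot be widened. Take $E_k=f(k_x)+f(k_y)$ with $f(k)=\sin^{2l}(k/2)+4^{-l}\sin^2(k/2)$. Since $f''>0$ for $|k|<\pi/2$, every pocket with $k_a<\pi/2$ has positive curvature. As $l\to\infty$ these pockets fill out the square $|k_x|,|k_y|<\pi/2$, so they realize every $n<1/2$. Reversing the sign of $E_k$ gives every $n>3/2$.

Finally, we apply Theorem 3 to the cuprate band

$$E_k=-2t(\cos k_x+\cos k_y)+4t'\cos k_x\cos k_y,\qquad 0\le t'<t/2. \qquad (15)$$

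Above the Van Hove energy $-4t'$, the Fermi surface is one hole pocket around $(\pi,\pi)$. Put $S=\cos k_x+\cos k_y$ and $D=\cos k_x\cos k_y$. The curvature is a positive multiple of

$$2tS(1-D)-4t'(2+2D-S^2)\ \le\ -(1-D)(E_F+4t')\ <\ 0, \qquad (16)$$

where we used $|S|\le1+D$. It therefore never vanishes. The condition $k_a>\pi/2$ reads $E_F<E_{(\pi,\pi/2)}=2t$. So there is $d_{x^2-y^2}$ attraction throughout $-4t'<E_F<2t$. This holds at every Coulomb strength for tight binding orbitals, and at all but isolated strengths for the orbitals of Ref. [2]. For the usual YBCO value $t'\approx0.45t$, the range includes their example $E_F=-1.6t$.

In summary, screened Coulomb repulsion alone produces pairing in every regular, non-nested 2D band between one quarter and three quarters filling, provided that the amplitude (8) is nonzero. For the hole-like cuprate Fermi surface, the $d_{x^2-y^2}$ attraction seen numerically in Ref. [2] now has a proof, and it needs no Van Hove enhancement. It is not independent of filling, since it is absent at low density, and the other symmetry classes are attractive as well.

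We have not determined which class has the largest eigenvalue, nor the size of $T_c$. Our trial gaps oscillate rapidly, and the attraction they guarantee may be weak. For non-convex or multi-sheet Fermi surfaces we prove singlet attraction, but have not excluded accidental cancellations within one prescribed symmetry class. Retardation and vertex corrections lie outside Eq. (1).
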